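\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fpt}{\mathbb{F}_p^{\times}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sF}{\mathcal{F}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Sliding sums over progressions, above and below the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

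\begin{abstract}
We sharpen and extend the sliding-sum estimates of Fouvry, Kowalski and
Michel. We bound the sum of a Fourier trace function modulo $p$ over a proper
generalized arithmetic progression of dimension $k$ and size $\beta\sqrt p$ by
$O(\sqrt p\,(\log 2\beta)^k)$, and we show that estimates for Fourier
transforms and correlations cannot give more. By sliding in frequency as well
as in position, we then obtain a power saving on all intervals and progressions
of size $p^{1/2-\eta}$ for a class of functions with a symplectic symmetry.
This class contains Birch sums twisted by arbitrary quadratic phases, and
eigenfunctions of tori in the Weil representation.
\end{abstract}

\maketitle

\section{Introduction}

Many problems of analytic number theory require cancellation in a sum
$$
S(\varphi;B)=\sum_{n\in B}\varphi(n),
$$
where $\varphi$ oscillates modulo a prime $p$ and $B\subset\Fp$ is a small set
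with additive structure. Our sets are the proper generalized arithmetic
progressions of dimension $k$ (\emph{progressions}, for short)
\begin{equation}\label{eq-gap}
B=\{a_0+n_1a_1+\cdots+n_ka_k \mid 1\leq n_i\leq N_i\},\qquad |B|=N_1\cdots N_k.
\end{equation}
Intervals are the case $k=1$, $a_1=1$. Write $e_p(x)=e^{2i\pi x/p}$ and
$\hat\varphi(t)=p^{-1/2}\sum_n\varphi(n)e_p(nt)$. The completion technique,
extended to $k\geq 2$ by Shao~\cite{shao}, gives
\begin{equation}\label{eq-completion}
S(\varphi;B)\ll_k\|\hat\varphi\|_\infty\sqrt p\,(\log p)^k.
\end{equation}
This applies well to the isotypic Fourier trace functions of~\cite[\S5]{FKM},
such as non-degenerate products $\chi(f(n))e_p(g(n))$ with $f$, $g$ rational
functions, or normalized Kloosterman sums. Indeed, if the conductor is at most
$c$, then (see~\cite[\S5]{FKM})
\begin{equation}\label{eq-cond}
\|\varphi\|_\infty\leq c,\qquad \|\hat\varphi\|_\infty\leq 10c^2.
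\end{equation}

Let $|B|=\beta\sqrt p$ with $\beta\geq1$. With their sliding-sum method,
Fouvry, Kowalski and Michel~\cite[Th.~1.1, Th.~4.1]{FKM} proved for these
functions that
\begin{equation}\label{eq-fkm}
S(\varphi;B)\ll_{c,k}|B|\,\beta^{-1/(k+2)}.
\end{equation}
For intervals, this was improved to $c^2\sqrt p\log 2\beta$ in their work with
Raju, Rivat and Soundararajan~\cite{FKMRRS}. For $k\geq2$,
\eqref{eq-completion} and \eqref{eq-fkm} seem to have remained the best general
estimates. Our first result contains all of these bounds, up to constants.

\begin{theorem}[Sums over progressions]\label{th-gap}
Let $\varphi$ be an isotypic Fourier trace function modulo $p$ of conductor at
most $c$. For any $k\geq1$ and any progression $B\subset\Fp$ of dimension $k$
with $|B|\geq\sqrt p$, we have
$$
|S(\varphi;B)|\leq 10c^2\sqrt p\,\Bigl(\log_2\frac{4|B|}{\sqrt p}\Bigr)^k .
$$
\end{theorem}

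Thus the exponent $1/(k+2)$ in \eqref{eq-fkm} can be replaced by $1-o(1)$.

\begin{corollary}[Equidistribution]\label{cor-equi}
Let $f\in\mathbb{Q}(X)$ not be a polynomial of degree $\leq1$, and let
$B\subset\Fp$ be a progression of dimension $k$ and size $\beta\sqrt p$, with
$\beta\geq 1$ and $p$ large in terms of $f$. The fractional parts $\{f(n)/p\}$,
for $n\in B$ not a pole of $f$, have discrepancy
$\ll_{f,k}\beta^{-1}(\log2\beta)^{k+1}$.
\end{corollary}

Among functions with bounded Fourier transform and small correlations, both the
range $|B|\geq\sqrt p$ and the power of the logarithm in Theorem~\ref{th-gap}
are optimal (Proposition~\ref{pr-optimal}). To go below $\sqrt p$ one must use
something else about $\varphi$. We use a symmetry.

\begin{definition}[Conic functions]\label{def-conic}
Let $p>7$. A function on $\Fp$ is \emph{conic} if it is obtained, by finitely
many operations of the types
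\begin{equation}\label{eq-ops}
\varphi(x)\mapsto\varphi(ax+b)\ \ (a\neq0),\qquad
\varphi(x)\mapsto e_p(ax^2+bx)\varphi(x),\qquad \varphi\mapsto\hat\varphi,
\end{equation}
from one of the following:

(H) a non-trivial multiplicative character $\chi$, of any order;

(P) a cubic phase $e_p(ax^3)$ with $a\neq0$;

(E) an eigenfunction $\varphi$ of a non-split maximal torus of $\SL_2(\Fp)$ in
the Weil representation, normalized by $\sum_x|\varphi(x)|^2=p$.
\end{definition}

The name is explained by Lemma~\ref{lm-wigner}. Typical examples are the trace
functions of rank~$2$
\begin{equation}\label{eq-examples}
\frac{e_p(\lambda n^2+\mu n)}{\sqrt p}\sum_{x\in\Fp}\chi(x)e_p(ax^2+bnx),\qquad
\frac{e_p(\lambda n^2+\mu n)}{\sqrt p}\sum_{x\in\Fp}e_p(ax^3+bnx),
\end{equation}
with $a,b\in\Fpt$ and $\lambda,\mu\in\Fp$. Type (E) contains the Hecke
eigenfunctions of quantized cat maps at inert primes~\cite{KR}.

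\begin{theorem}[Below the square root]\label{th-conic}
Let $k\geq1$ and $\eta=1/(5000k)$. For any conic function $\varphi$ modulo $p$
and any progression $B\subset\Fp$ of dimension $k$ with $|B|\geq p^{1/2-\eta}$,
we have
$$
S(\varphi;B)\ll|B|\,p^{-\eta},
$$
where the implied constant depends only on $k$.
\end{theorem}

We have not tried to optimize $\eta$.

\begin{remark}
(1) On intervals shorter than $\sqrt p$, power savings are known for
$\chi(x)e_p(P(x))$ with $P$ a polynomial, by the methods of Weyl and Burgess,
and for the Fourier transforms of these functions~\cite[\S1.3]{FKMRRS}. This
covers \eqref{eq-examples} on intervals when $\lambda=0$. For $\chi$ itself on
progressions, Chang~\cite{chang} has the better range
$|B|>p^{2/5+\varepsilon}$. As far as we know, Theorem~\ref{th-conic} is new
already on intervals for general $\lambda$ and for type~(E).

(2) One would like a power saving below $\sqrt p$ for \emph{every} isotypic
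Fourier trace function of bounded conductor which is not proportional to a
quadratic phase. We do not prove this, even for $e_p(\bar n)$.
Remark~\ref{rm-limit} indicates where our argument stops.

(3) The proof of Theorem~\ref{th-conic} reduces to a sum in two variables. We
treat that sum by shifts in the manner of Burgess and
Friedlander--Iwaniec~\cite{FI}. The complete sums are estimated by Xu's
idea~\cite{xu} of deducing stratifications from moments, as developed by
Fouvry, Kowalski, Michel and Sawin~\cite{FKMS}. Multiplicities are controlled
by Rudnev's incidence theorem~\cite{rudnev}.
\end{remark}

\section{The sliding decomposition}

Let $A$ be a finite abelian group of order $m$, and put
$\hat\varphi(\psi)=m^{-1/2}\sum_x\varphi(x)\psi(x)$ for a character $\psi$ of
$A$. Progressions in $A$ are defined by \eqref{eq-gap}. As in~\cite{FKM}, we
use the mean square
$$
\Sigma(X)=\sum_{a\in A}|S(\varphi;X+a)|^2,
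$$
but we use it at all scales and not only for $X=B$. Let $\mathcal{L}$ be the
set of tuples $L=(L_1,\ldots,L_k)$ of powers of $2$ with $1\leq L_i\leq N_i$,
and put
$$
X_L=\{n_1a_1+\cdots+n_ka_k\mid 0\leq n_i<L_i\},\qquad |X_L|=L_1\cdots L_k.
$$

\begin{theorem}[Sliding at all scales]\label{th-central}
For any function $\varphi$ on $A$ and any progression $B\subset A$, we have
$$
|S(\varphi;B)|\leq\sum_{L\in\mathcal{L}}
\min\Bigl(\|\varphi\|_\infty|X_L|,\ \Bigl(\frac{\Sigma(X_L)}{|X_L|}\Bigr)^{1/2}\Bigr).
$$
\end{theorem}

\begin{proof}
We first decompose an interval $[1,N]$ of integers, by a discrete form of the
Faber--Schauder expansion. For $1\leq l\leq N$, let
$$
u_l=l^{-1}\one_{[0,l-1]},\qquad f_l=u_l*\one_{[1,N-l+1]}.
$$
Then $f_1=\one_{[1,N]}$. Since $u_{2l}=\frac12u_l*(\delta_0+\delta_l)$, we have
$$
f_l-f_{2l}=\tfrac12\,u_l*\one_{[1,l]}+\tfrac12\,u_l*\one_{[N-2l+2,N-l+1]}
\qquad(2l\leq N).
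$$
If $l$ is the largest power of $2$ not exceeding $N$, then $N-l+1\leq l$. By
telescoping, $\one_{[1,N]}$ is therefore a sum, over the powers of two
$l\leq N$, of averages of functions $u_l*\one_Y$ with $Y\subset[1,N]$ and
$|Y|\leq l$.

Multiply these decompositions for $N=N_1,\ldots,N_k$, and sum against
$\varphi(a_0+\sum n_ia_i)$. This writes $S(\varphi;B)$ as a sum over
$L\in\mathcal{L}$ of averages of expressions
$$
\frac{1}{|X_L|}\sum_{y\in Y}S(\varphi;X_L+y),\qquad Y\subset B,\quad |Y|\leq|X_L|.
$$
Each of these is at most $\|\varphi\|_\infty|X_L|$ in modulus. It is also at
most $(\Sigma(X_L)/|X_L|)^{1/2}$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Abstract application}

In this section $B\subset A$ is a progression of dimension $k$, and
$\beta=|B|/\sqrt m$. Recall from~\cite[\S3]{FKM} that $\varphi$ satisfies
$\mathcal{H}(c)$, for $c\geq1$, if $\|\varphi\|_\infty\leq c$ and
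$$
\Bigl|\sum_{x\in A}\varphi(x)\overline{\varphi(x+a)}\Bigr|\leq c\sqrt m
$$
for all but at most $c$ values of $a$. This is the hypothesis under which
\eqref{eq-fkm} is proved there.

\begin{corollary}\label{cor-abstract}
Assume that $\beta\geq1$.

\emph{(1)} If $\|\varphi\|_\infty\leq c$ and $\|\hat\varphi\|_\infty\leq c$, then
$$
|S(\varphi;B)|\leq c\sqrt m\prod_{i=1}^k\log_2\bigl(4\min(N_i,\beta)\bigr).
$$

\emph{(2)} If $\varphi$ satisfies $\mathcal{H}(c)$, then
$|S(\varphi;B)|\leq 2\cdot4^kc^{3/2}|B|\,\beta^{-1/2}$.
\end{corollary}

\begin{proof}
Index $\mathcal{L}$ by integers $0\leq j_i\leq\log_2N_i$, where $L_i$ is
$2^{-j_i}$ times its largest possible value. Then
$|X_L|\leq 2^{-j_1-\cdots-j_k}|B|$.

(1) The Plancherel formula gives
\begin{equation}\label{eq-planch}
\Sigma(X)=\sum_\psi|\hat\varphi(\psi)|^2\Bigl|\sum_{x\in X}\psi(x)\Bigr|^2
\leq\|\hat\varphi\|_\infty^2\,m|X|.
\end{equation}
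Since $\beta\geq 1$, the term of index $L$ in Theorem~\ref{th-central} is at most
$$
c\sqrt m\,\min(1,2^{-j_1-\cdots-j_k}\beta)\leq c\sqrt m\prod_i\min(1,2^{-j_i}\beta).
$$
The sum of the $i$-th factor over $j_i$ is at most $1+\log_2N_i$, and also at
most $2+\log_2\beta$.

(2) Expanding the square gives $\Sigma(X)\leq c^3m|X|+c\sqrt m\,|X|^2$. So the
term of index $L$ is at most
$$
c^{3/2}\min(|X_L|,\sqrt m)+c^{1/2}m^{1/4}|X_L|^{1/2}\leq2c^{3/2}m^{1/4}|X_L|^{1/2}.
$$
We conclude using $\sum_{j\geq0}2^{-j/2}<4$.
\end{proof}

Theorem~\ref{th-gap} follows from (1) and \eqref{eq-cond}. To deduce
Corollary~\ref{cor-equi}, apply it to $e_p(hf(n))$ for $1\leq h\leq\beta$, whose
conductors are bounded in terms of $f$, and use the Erd\H{o}s--Tur\'an
inequality.

Theorem~\ref{th-central} and \eqref{eq-planch} also give
$|S(\varphi;B)|\leq|\mathcal{L}|\sqrt m\,\|\hat\varphi\|_\infty$ for every
$\varphi$ and every progression $B$. By duality we recover Shao's bound
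\begin{equation}\label{eq-l1}
\sum_\psi|\hat\one_B(\psi)|\leq\sqrt m\,(\log_22m)^k.
\end{equation}

We now show that Corollary~\ref{cor-abstract} is sharp. The extremal functions
are not claimed to be trace functions.

\begin{proposition}[Optimality]\label{pr-optimal}
\emph{(1)} If $\beta\leq1$, then $\one_B$ satisfies $\mathcal{H}(1)$ and
$\|\hat\one_B\|_\infty\leq1$. If $\beta\geq1$, then
$\varphi=\beta^{-1/2}\one_B$ satisfies $\mathcal{H}(1)$, and
$S(\varphi;B)=|B|\beta^{-1/2}$.

\emph{(2)} Assume that $\beta\geq1$ and that the sums $\sum n_ia_i$ with
$|n_i|\leq N_i$ are distinct. There is a function $\varphi$ satisfying
$\mathcal{H}(1)$ and $\|\hat\varphi\|_\infty\leq1$ such that
$$
S(\varphi;B)\gg_k\sqrt m\prod_{i=1}^k\log_2\bigl(4\min(N_i,\beta)\bigr).
$$
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, $\mathcal{H}(1)$ holds as soon as
$\|\varphi\|_\infty\leq1$ and $\sum_x|\varphi(x)|^2\leq\sqrt m$. This gives (1).

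For (2), let $R_i=\min(N_i,\beta^{1/k})$ and $K_i=N_i/R_i$, so that
$\prod K_i\geq\sqrt m$. Define
$$
\varphi_0\Bigl(a_0+\sum_in_ia_i\Bigr)=\frac{\sqrt m}{n_1\cdots n_k}
\qquad\text{if } K_i/2\leq|n_i|\leq N_i\text{ for all }i,
$$
and $\varphi_0=0$ elsewhere. Then $\|\varphi_0\|_\infty\leq2^k$ and
$\sum|\varphi_0|^2\ll_km/\prod K_i\leq\sqrt m$. Each value of
$|\hat\varphi_0|$ is a product of $k$ factors
$2|\sum_{K_i/2\leq n\leq N_i}n^{-1}\sin n\theta_i|$, and these are bounded
uniformly in $\theta_i$. Finally
$$
S(\varphi_0;B)=\sqrt m\prod_i\ \sum_{K_i/2\leq n\leq N_i}\frac1n
\gg_k\sqrt m\prod_i\log2R_i .
$$
We take for $\varphi$ a small multiple of $\varphi_0$, depending only on $k$.
\end{proof}

For instance, take $A=\Zz/m\Zz$, $N_i=N$ and $a_i=(2N+1)^{i-1}$, with
$\sqrt m\leq N^k$ and $(2N+1)^k\leq m$. The lower bound is then
$\gg_k\sqrt m(\log2\beta)^k$.

\section{Conic functions}

From now on $p>7$. The \emph{Wigner function} of a function $g$ on $\Fp$ is the
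real-valued function on $\Fp^2$ given by
$$
W_g(x,\xi)=\frac1{\sqrt p}\sum_{y\in\Fp}g(x+y)\overline{g(x-y)}e_p(-2\xi y).
$$
With $\langle f,g\rangle=\sum_xf(x)\overline{g(x)}$, orthogonality of characters
gives the classical identities
\begin{equation}\label{eq-moyal}
|\langle f,g\rangle|^2=\sum_{z\in\Fp^2}W_f(z)W_g(z),\qquad
|g(x)|^2=\frac1{\sqrt p}\sum_{\xi\in\Fp} W_g(x,\xi).
\end{equation}
The three operations \eqref{eq-ops} are unitary. They replace $W(x,\xi)$
respectively by
\begin{equation}\label{eq-covariance}
W(ax+b,\xi/a),\qquad W(x,\xi-2ax-b),\qquad W(\xi,-x).
\end{equation}
In particular, a conic function satisfies $\langle\varphi,\varphi\rangle\leq p$,
and so $|W_\varphi|\leq\sqrt p$.

We need two families of exponential sums:
\begin{align}
F(t)&=\frac1{\sqrt p}\sum_{\substack{u\in\Fp\\ Du^2\neq1}}
\theta\Bigl(\frac{1+u\sqrt D}{1-u\sqrt D}\Bigr)e_p(tu),\label{eq-F1}\\
F(t)&=\frac1{\sqrt p}\sum_{u\in\Fp}e_p(au^3+tu),\qquad a\neq0.\label{eq-F2}
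\end{align}
In \eqref{eq-F1}, either $D=1$ and $\theta$ is a non-trivial character of
$\Fpt$, or $D$ is a non-square and $\theta$ is a non-trivial character of the
group of elements of norm $1$ in $\Fp(\sqrt D)$. In all cases $F\ll1$, by Weil's
bound.

The next lemma says that $W_\varphi$ is constant along a family of conics. For
eigenfunctions of tori, formulas of this kind are due to
Kurlberg--Rudnick~\cite{KR} and Kelmer~\cite{kelmer}.

\begin{lemma}\label{lm-wigner}
Let $\varphi$ be conic. There exist a constant $\gamma$ with $|\gamma|\leq1$, a
function $F$ of the form \eqref{eq-F1} or \eqref{eq-F2}, and a quadratic
polynomial $Q$ on $\Fp^2$, such that
$$
W_\varphi(z)=\gamma F(Q(z))\qquad\text{whenever }\nabla Q(z)\neq0.
$$
After an invertible affine change of variables, $Q$ is a non-degenerate
quadratic form in the case \eqref{eq-F1}, and a non-zero multiple of $x^2-\xi$
in the case \eqref{eq-F2}. In particular, $Q$ has at most one critical point.
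\end{lemma}

\begin{proof}
By \eqref{eq-covariance}, it suffices to treat the three basic functions.

(H) Take $D=1$, $\theta=\chi$ and $Q=-2x\xi$. For $x\neq0$, the substitution
$y=xu$ gives $W_\chi(x,\xi)=F(-2x\xi)$. For $x=0$ and $\xi\neq0$, both sides
equal $-\chi(-1)/\sqrt p$.

(P) Here $W_\varphi(x,\xi)=p^{-1/2}\sum_ye_p(2ay^3+(6ax^2-2\xi)y)$.

(E) Let $\pi(h,\xi)f(y)=e_p(\xi y+\xi h/2)f(y+h)$, let $\omega$ be the
determinant form on $\Fp^2$, and let $\rho$ be the Weil representation, so that
$\rho(g)\pi(v)\rho(g)^{-1}=\pi(gv)$. Let $\sigma$ be the Legendre symbol. If
$g-1$ is invertible and $\kappa=(g+1)(g-1)^{-1}$, the character formula
of~\cite{GH} states that
\begin{equation}\label{eq-character}
\tr(\rho(g)\pi(v))=\sigma(-\det(\kappa+1))\,e_p\bigl(\tfrac14\omega(\kappa v,v)\bigr).
\end{equation}

The torus $T$ is the group of elements of norm $1$ in $\Fp[J]$, where $J$ is a
matrix of trace $0$ and $J^2=D$ is a non-square. Put $t_u=(1+uJ)(1-uJ)^{-1}$.
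The elements $g\neq1$ of $T$ are the $-t_u$ with $u\in\Fp$, and for these
$\kappa=uJ$. Moreover $\sigma(\det(1+uJ))=\sigma_T(t_u)$, where $\sigma_T$ is
the character of order $2$ of $T$, and $\sigma_T(-1)=-\sigma(-1)$. Hence
$\tr\rho(g)=-\sigma_T(g)$ for $g\neq 1$ in $T$. It follows that $\sigma_T$ does
not occur in $\rho$, and that every other character of $T$ occurs once.

Let $\lambda\neq\sigma_T$ be the character by which $T$ acts on $\varphi$, and
let $\theta=\bar\lambda\sigma_T$. For $v\neq0$ we have $\tr\pi(v)=0$, so
\eqref{eq-character} gives
$$
\langle\pi(v)\varphi,\varphi\rangle
=\frac p{p+1}\sum_{g\in T}\bar\lambda(g)\tr(\rho(g)\pi(v))
=\pm\frac{p^{3/2}}{p+1}F\bigl(\tfrac14\omega(Jv,v)\bigr).
$$
The form $\omega(Jv,v)$ is anisotropic, because $J$ has no eigenvector over
$\Fp$. Finally $\varphi$ is even or odd, since $-1\in T$. Therefore
$W_\varphi(x,\xi)=\pm p^{-1/2}\langle\pi(2x,-2\xi)\varphi,\varphi\rangle$.
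\end{proof}

For a lisse sheaf $\sF$ of rank $2$, we write $\Ad\sF$ for its sheaf of
endomorphisms of trace zero.

\begin{lemma}\label{lm-sheaf}
On $\Fpt$, the function $F$ is the trace function of a lisse sheaf $\sF$ on
$\mathbb{G}_m$ of rank $2$, pure of weight $0$ and of absolutely bounded
conductor, with the following properties.

\emph{(1)} The geometric monodromy group of $\sF$ contains $\SL_2$.

\emph{(2)} Let $P_1,P_2\in\bar{\mathbb{F}}_p[t]$ have degree $1$ or $2$. If
$P_1^*\Ad\sF$ and $P_2^*\Ad\sF$ are geometrically isomorphic on a dense open
set, then $P_1^6=P_2^6$.
\end{lemma}

\begin{proof}
Up to a constant twist, $\sF$ is the Fourier transform of a sheaf of rank one.
It is therefore geometrically irreducible, and its local monodromy is given by
Laumon's stationary phase theory (see~\cite[Ch.~7]{ESDE} and~\cite{fu}). We
write $\mathcal{L}_{\psi(g)}$ for the Artin--Schreier sheaf attached to
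$e_p(g)$. It is wildly ramified at any pole of $g$ of order less than $p$.

In the case \eqref{eq-F1}, the sheaf of rank one is tame, is ramified exactly at
$\pm1/\sqrt D$, and is lisse at $\infty$. So $\sF$ has rank $2$ and is lisse on
$\mathbb{G}_m$. Its monodromy at $0$ is unipotent and non-trivial, and wild
inertia at $\infty$ acts through the two characters
$\mathcal{L}_{\psi(\pm t/\sqrt D)}$. An irreducible algebraic subgroup of
$\mathrm{GL}_2$ with a non-trivial unipotent element contains $\SL_2$, which
gives (1). The finite singularities of $P_i^*\Ad\sF$ are the zeros of $P_i$, and
its non-trivial wild characters at $\infty$ are
$\mathcal{L}_{\psi(\pm2P_i/\sqrt D)}$. In the situation of (2), $P_1$ and $P_2$
thus have the same zeros, and one of $P_1\pm P_2$ is constant. Hence
$P_1=\pm P_2$.

In the case \eqref{eq-F2}, $\sF$ is the Airy sheaf of rank $2$, and (1) is a
theorem of Katz~\cite{katz}. Wild inertia at $\infty$ acts through the
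characters $\mathcal{L}_{\psi(\pm bt^{3/2})}$ for some $b\neq0$. In the
situation of (2), it follows that $P_1^{3/2}-P_2^{3/2}$ has no pole at $\infty$,
for suitable square roots. So $P_1$ and $P_2$ have the same degree $d$, and
$$
P_1^3-P_2^3=\prod_{\zeta^3=1}(P_1-\zeta P_2)
$$
has degree at most $3d/2$. At least two of the three factors have degree $d$, so
the remaining one is zero.
\end{proof}

\begin{lemma}\label{lm-bounded}
If $\varphi$ is conic, then $\|\varphi\|_\infty\ll1$ and
$\|\hat\varphi\|_\infty\ll1$, with absolute constants.
\end{lemma}

\begin{proof}
Since $\hat\varphi$ is conic, it suffices by \eqref{eq-moyal} to show that
$\sum_\xi F(P(\xi))\ll\sqrt p$, where $P(\xi)=Q(x,\xi)$. Indeed, the critical
point of $Q$ contributes $O(\sqrt p)$. If $P$ is not constant, then $P^*\sF$ is
geometrically irreducible of rank $2$, and the bound follows from Deligne's
Riemann Hypothesis~\cite{deligne}. If $P$ is constant, then a level set of $Q$
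contains a line. This forces type (H) and $P=0$, and then $|F(0)|=p^{-1/2}$.
\end{proof}

\section{Sums along lines}

We will average $W_\varphi$ over short segments $u+tv$, $1\leq t\leq H$. By
Lemma~\ref{lm-wigner}, such an average depends only on the polynomial $Q(u+tv)$
in $t$, apart from the effect of the critical point. This polynomial lies in the
three-dimensional space $\mathcal{P}$ of polynomials of degree at most $2$.

The first lemma is a form of the stratification principle of~\cite{xu}
and~\cite[\S2]{FKMS}. We recall its proof. Complexity is meant in the sense
of~\cite{QST}.

\begin{lemma}\label{lm-xu}
Let $M$ be an $\ell$-adic complex on $\Aa^n_{\Fp}$, mixed with integral weights
and of complexity at most $C$. Let $r\geq1$ be an integer, and assume that its
trace functions satisfy
$$
\sum_{\mathbf{t}\in\Fq^n}|t_M(\mathbf{t};\Fq)|^{2r}=O(q^\alpha)
$$
as $q$ runs over the powers of $p$. Then $\Fp^n$ is covered by $O_{n,C}(1)$
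locally closed varieties $X$ of degree $O_{n,C}(1)$ such that
$$
t_M(\mathbf{t};\Fp)\ll_{n,C}p^{(\alpha-\dim X)/(2r)}\qquad(\mathbf{t}\in X(\Fp)).
$$
\end{lemma}

\begin{proof}
By~\cite[\S6]{QST}, $\Aa^n$ has a partition into boundedly many smooth connected
varieties $X$ of bounded degree, on which the cohomology sheaves of $M$ are
lisse of bounded total rank. We keep those with $X(\Fp)\neq\emptyset$, which are
geometrically irreducible.

On such an $X$, write the alternating sum of the cohomology sheaves in the
Grothendieck group as $\sum n_j[\mathcal{G}_j]$. Here $n_j\neq0$, and the
$\mathcal{G}_j$ are distinct arithmetically irreducible lisse sheaves, each of
which is pure. We may assume that the sum is not empty. Let $w$ be the largest
weight which occurs, so that $t_M\ll p^{w/2}$ on $X(\Fp)$.

By the Riemann Hypothesis, the numbers $q^{-\dim X-w}\sum_{X(\Fq)}|t_M|^2$, for
$q=p^\nu$, have mean value $\sum n_j^2\geq1$ with respect to $\nu$, the sum
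being over the $\mathcal{G}_j$ of weight $w$. By H\"older's inequality,
$\sum_{X(\Fq)}|t_M|^{2r}\gg q^{\dim X+rw}$ for infinitely many $q$. Hence
$\dim X+rw\leq\alpha$.
\end{proof}

\begin{proposition}\label{pr-moment}
Let $F$ be as in \eqref{eq-F1} or \eqref{eq-F2}. For integers $r\geq1$ and
$1\leq H<p$, we have
$$
\sum_{P\in\mathcal{P}(\Fp)}\Bigl|\sum_{t=1}^HF(P(t))\Bigr|^{6r}
\ll_r p^3H^{3r}+p^{3/2}H^{6r}.
$$
\end{proposition}

\begin{proof}
Replacing $F(0)$ by $0$ changes the inner sum by $O(1)$ unless $P=0$. So we may
assume that $F$ is the trace function of $\sF$ extended by zero, and we use the
same letter over $\Fq$. Then $\overline F$ is the trace function of the dual
sheaf. For $\mathbf{t}\in\Fq^{6r}$, put
$$
K(\mathbf{t})=\sum_{P\in\mathcal{P}(\Fq)}\ \prod_{i=1}^{3r}F(P(t_i))\overline{F(P(t_{3r+i}))}.
$$
By the trace formula, $K$ is the trace function of a complex on $\Aa^{6r}$. This
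complex is mixed with integral weights~\cite{deligne} and has complexity
$O_r(1)$~\cite{QST}. Exchanging the summations gives
\begin{equation}\label{eq-dual}
\sum_{\mathbf{t}\in\Fq^{6r}}|K(\mathbf{t})|^{2r}
=\sum_{P_1,\ldots,P_{2r}\in\mathcal{P}(\Fq)}
\Bigl|\sum_{t\in\Fq}\prod_{j=1}^{r}F(P_j(t))\overline{F(P_{r+j}(t))}\Bigr|^{6r}.
\end{equation}

Call a tuple $(P_j)$ \emph{diagonal} if every non-constant $P_j$ satisfies
$P_j^6=P_i^6$ for some $i\neq j$. A constant can be chosen in $q$ ways. A group
of $s\geq2$ polynomials with equal sixth powers can be chosen in
$O_r(q^3)=O_r(q^{3s/2})$ ways. So there are $O_r(q^{3r})$ diagonal tuples, and
they contribute $O_r(q^{9r})$ to \eqref{eq-dual}.

For any other tuple, choose a non-constant $P_j$ with $P_j^6\neq P_i^6$ for all
$i\neq j$. We apply the Goursat--Kolchin--Ribet argument
of~\cite[\S1.8]{ESDE}. The constant $P_i$ only give bounded scalar factors, and
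we ignore them. Let $G$ be the geometric monodromy group of
$\bigoplus_iP_i^*\sF$, which is reductive. By Lemma~\ref{lm-sheaf}(1), exactly
one simple ideal $\mathfrak{g}_i\simeq\mathfrak{sl}_2$ of its Lie algebra acts
non-trivially on $P_i^*\sF$. This ideal is stable under $G$, and is isomorphic
to $P_i^*\Ad\sF$ as a representation of $G$. By Lemma~\ref{lm-sheaf}(2), we have
$\mathfrak{g}_j\neq\mathfrak{g}_i$ for $i\neq j$.

Thus $\mathfrak{g}_j$ acts on the tensor product underlying the sum over $t$ by
a multiple of its standard representation, and this tensor product has no
geometric coinvariants. Its conductor is $O_r(1)$, so the sum over $t$ is
$O_r(\sqrt q)$ by the Riemann Hypothesis. The non-diagonal tuples therefore
contribute $O_r(q^{6r+3r})$.

We can now apply Lemma~\ref{lm-xu} with $\alpha=9r$. A variety of dimension $d$
and bounded degree has $O(H^d)$ points in $[1,H]^{6r}$, and $K\ll_rp^3$
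trivially. The sum in the statement is thus
$$
\sum_{\mathbf{t}\in[1,H]^{6r}}K(\mathbf{t})\ll_r
\sum_{d=0}^{6r}H^d\min\bigl(p^3,p^{(9r-d)/(2r)}\bigr).
$$
The largest term occurs for $d=3r$ or $d=6r$, which gives the result.
\end{proof}

Next we show that $Q$ takes many values on a product of approximate groups. Let
$1\leq R\leq p^{1/6}$. We call $U=U_1\times U_2\subset\Fp^2$ an
\emph{$R$-box} if, for $i=1,2$,
$$
U_i=-U_i,\qquad |U_i|\geq\sqrt p/R,\qquad |U_i+U_i+U_i+U_i|\leq R\sqrt p.
$$

\begin{lemma}\label{lm-energy}
Let $Q$ be as in Lemma~\ref{lm-wigner}, let $U$ be an $R$-box and let
$w\in\Fp^2$. The number $\mathcal{N}$ of pairs $(u,u')\in U^2$ with
$Q(w+u)=Q(w+u')$ satisfies $\mathcal{N}\ll R^3p^{11/8}$.
\end{lemma}

\begin{proof}
Put $\Delta_i=U_i+U_i$ and $\Delta=\Delta_1\times\Delta_2$. Following~\cite{RRS},
we first bound the number $E_i$ of solutions of $ac=a'c'$ in non-zero elements
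of $\Delta_i$. Rudnev's theorem~\cite{rudnev} states that $n\leq p^2$ points and
$n$ planes in $\Fp^3$ have $O(n^{3/2}+Kn)$ incidences, if no line lies in more
than $K$ of the planes. We apply it to
$$
\text{the points }(s,a',a'b')\quad\text{and the planes }aX-s'Y+Z=ab,
$$
where $a,a'\in\Delta_i-\{0\}$, $b,b'\in\Delta_i$ and
$s,s'\in\Delta_i+\Delta_i$. We have $n\leq|\Delta_i|^2R\sqrt p\leq p^2$. We can
take $K=R\sqrt p$, since a line contains at most that many vectors $(a,s',ab)$.
An incidence means that $a(s-b)=a'(s'-b')$, so each solution of $ac=a'c'$ gives
$|\Delta_i|^2$ incidences. Hence $E_i\ll(R\sqrt p)^{5/2}$.

For a line $\Lambda$ through the origin, let $r_\Lambda$ be the number of
non-zero points of $\Delta\cap\Lambda$. Then $\sum r_\Lambda^2$ is at most the
number of $d,d'\in\Delta$ with $d_1d_2'=d_2d_1'$. Separating the solutions where
both sides vanish, and using the Cauchy--Schwarz inequality for the others, we
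get
\begin{equation}\label{eq-r}
\sum_\Lambda r_\Lambda^2\leq(|\Delta_1|+|\Delta_2|)^2+(E_1E_2)^{1/2}\ll R^{5/2}p^{5/4}.
\end{equation}

Now put $s=u+u'$ and $d=u-u'$, which both lie in $\Delta$. The equation
$Q(w+u)=Q(w+u')$ becomes
$$
\nabla Q(w+s/2)\cdot d=0.
$$
There are at most $2|\Delta|\leq2R^2p$ solutions for which $d$ or the gradient
is zero. Let $n_\Lambda$ be the number of $s\in\Delta$ such that
$\nabla Q(w+s/2)$ is non-zero and orthogonal to $\Lambda$. Then
$\sum n_\Lambda\leq|\Delta|$. Since $Q$ is not invariant under translation by
$\Lambda$, the points counted by $n_\Lambda$ lie on a line, so
$n_\Lambda\leq R\sqrt p$. Therefore $\sum n_\Lambda^2\leq R^3p^{3/2}$. With
\eqref{eq-r}, this gives
$$
\mathcal{N}\leq2R^2p+\sum_\Lambda r_\Lambda n_\Lambda\ll R^{3}p^{5/8+3/4}.\qedhere
$$
\end{proof}

\begin{proposition}\label{pr-lines}
Let $\varphi$ be conic, let $r\geq1$ be an integer and put
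$H=\lceil p^{1/(2r)}\rceil$. For any $R$-box $U$, any non-empty set
$V\subset\Fp^2$ and any $w\in\Fp^2$, we have
$$
\frac1{|U||V|H}\sum_{u\in U}\sum_{v\in V}\sum_{t=1}^HW_\varphi(w+u+tv)
\ll_r\Bigl(\frac{R^7p^{7/8}}{|V|}\Bigr)^{1/(6r)}+\frac{R^2}{\sqrt p}.
$$
\end{proposition}

\begin{proof}
For fixed $v$ and $t$, at most one $u$ makes $w+u+tv$ a critical point of $Q$.
So we can replace $W_\varphi$ by $\gamma F\circ Q$, with an error
$O(\sqrt p/|U|)=O(R^2/\sqrt p)$. The $u\in U$ with $Q(w+u)=0$ form a proportion
at most $2/\min|U_i|\leq2R/\sqrt p$ of $U$, and we discard them.

Let $\nu(P)$ be the number of remaining pairs $(u,v)$ such that
$Q(w+u+tv)=P(t)$ as polynomials. We claim that $u$ and $P$ leave at most two
possibilities for $v$. To see this, put $z=w+u$ and use the coordinates of
Lemma~\ref{lm-wigner}. If $Q$ is a non-degenerate form, then $Q(z)\neq0$, so $z$
is part of an orthogonal basis $(z,z')$ with $Q(z')\neq0$. For $v=az+bz'$, the
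coefficient of $t$ determines $a$, and that of $t^2$ then determines $b^2$. If
$Q$ is a multiple of $x^2-\xi$, the coefficient of $t^2$ determines $v_1^2$, and
for each choice of $v_1$ the coefficient of $t$ determines $v_2$.

Two pairs with the same $P$ have the same value of $Q(w+u)$. The claim
therefore gives $\sum\nu(P)^2\leq2\mathcal{N}|V|$, while
$\sum\nu(P)\leq|U||V|$. Put $\Phi(P)=|H^{-1}\sum_{t\leq H}F(P(t))|$.
Proposition~\ref{pr-moment} and the choice of $H$ give
$\sum\Phi(P)^{6r}\ll_rp^{3/2}$. By H\"older's inequality,
$$
\frac1{|U||V|}\sum_P\nu(P)\Phi(P)\leq
\Bigl(\frac{\sum\nu(P)^2}{|U|^2|V|^2}\sum_P\Phi(P)^{6r}\Bigr)^{1/(6r)}
\ll_r\Bigl(\frac{\mathcal{N}p^{3/2}}{|U|^2|V|}\Bigr)^{1/(6r)}.
$$
We conclude with Lemma~\ref{lm-energy} and $|U|\geq p/R^2$.
\end{proof}

\section{Sliding in position and frequency}

\begin{proof}[Proof of Theorem~\ref{th-conic}]
All implied constants may depend on $k$. By Lemma~\ref{lm-bounded}, we may
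assume that $p$ is large in terms of $k$. If $|B|>p^{1/2+2\eta}$, the result
follows from that lemma and Corollary~\ref{cor-abstract}(1). So we assume that
$$
p^{1/2-\eta}\leq|B|\leq p^{1/2+2\eta},
$$
and we put $\varepsilon=p^{-\eta}$.

We first define the admissible shifts. For $0<\delta\leq1/(4\pi k)$, let
$$
X(\delta)=\Bigl\{\sum_in_ia_i\ \Big|\ |n_i|\leq\delta N_i\Bigr\},\qquad
Y(\delta)=\Bigl\{\xi\in\Fp\ \Big|\ \Bigl\|\frac{\xi a_i}p\Bigr\|\leq\frac\delta{N_i}
\text{ for all }i\Bigr\},
$$
where $\|\cdot\|$ is the distance to the nearest integer. For $a\in X(\delta)$,
$\xi\in Y(\delta)$ and $b\in B$, we have
\begin{equation}\label{eq-invariance}
|B\,\triangle\,(B+a)|\leq2k\delta|B|,\qquad |e_p(\xi(b-a_0))-1|\leq2\pi k\delta.
\end{equation}
Moreover
\begin{equation}\label{eq-sizes}
\delta^k|B|\leq|X(\delta)|\leq|B|,\qquad
\frac{\delta^kp}{|B|}\leq|Y(\delta)|\leq\frac{4p}{|B|}.
\end{equation}
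The bounds for $X(\delta)$ hold because $B$ is proper. For the lower bound on
$|Y(\delta)|$, some translate of $\prod[0,\delta/N_i]$ in $(\mathbb{R}/\Zz)^k$
contains the point $(\xi a_i/p)_i$ for at least $\delta^kp/|B|$ values of $\xi$,
and their differences lie in $Y(\delta)$. The upper bound follows from the
Plancherel formula, since $|\sum_{b\in B}e_p(\xi b)|\geq|B|/2$ on $Y(\delta)$ by
\eqref{eq-invariance}.

Let $g=\one_B$. For $z=(a,\xi)$, put $g_z(x)=g(x-a)e_p(\xi x)$, so that
$W_{g_z}(w)=W_g(w-z)$. If $z\in X(2\varepsilon)\times Y(2\varepsilon)$, then
\eqref{eq-invariance} and Lemma~\ref{lm-bounded} give
$$
|\langle\varphi,g_z\rangle|=|S(\varphi;B)|+O(\varepsilon|B|).
$$
By \eqref{eq-moyal}, we deduce for these $z$ that
\begin{equation}\label{eq-slide}
|S(\varphi;B)|^2\ll\varepsilon^2|B|^2+\sum_{w\in\Fp^2}W_g(w)W_\varphi(w+z).
\end{equation}

We claim that
\begin{equation}\label{eq-wg}
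\sum_{w\in\Fp^2}|W_g(w)|\ll|B|\sqrt p\,(\log p)^k.
\end{equation}
Indeed, $|W_g(x,\xi)|=p^{-1/2}|\sum e_p(-2\xi b)|$, where the sum is over the
pairs $b,b'\in B$ with $b+b'=2x$. Group all pairs according to the sum
$\mathbf{s}\in\Zz^k$ of their coordinate vectors in \eqref{eq-gap}. There are at
most $2^k|B|$ values of $\mathbf{s}$. Each of them determines $x$, and the
corresponding $b$ run over a progression of dimension $k$. Applying
\eqref{eq-l1} to each of these progressions gives \eqref{eq-wg}.

Now take
$$
r=16k,\quad H=\lceil p^{1/(2r)}\rceil,\quad
U=X(\varepsilon)\times Y(\varepsilon),\quad
V=X(\varepsilon/H)\times Y(\varepsilon/H).
$$
By \eqref{eq-sizes} with $\delta=\varepsilon$ and $\delta=4\varepsilon$, the set
$U$ is an $R$-box for $R=p^{3k\eta}$. Also
$$
|V|\geq(\varepsilon/H)^{2k}p\gg p^{15/16-2k\eta},\qquad\text{so that}\qquad
\frac{R^7p^{7/8}}{|V|}\ll p^{23k\eta-1/16}.
$$
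The points $z=u+tv$, with $u\in U$, $v\in V$ and $1\leq t\leq H$, all lie in
$X(2\varepsilon)\times Y(2\varepsilon)$. We average \eqref{eq-slide} over them
and apply Proposition~\ref{pr-lines} for each $w$. The term $R^2/\sqrt p$ is
negligible. Using \eqref{eq-wg} and $\sqrt p\leq p^\eta|B|$, we obtain
$$
|S(\varphi;B)|^2\ll|B|^2\Bigl(p^{-2\eta}+(\log p)^k\,p^{\eta-(1/16-23k\eta)/(96k)}\Bigr).
$$
Since $311k\eta=311/5000<1/16$, the last exponent is less than $-2\eta$, and the
theorem follows.
\end{proof}

\begin{remark}\label{rm-limit}
The proof produces almost $p^2$ segments $u+tv$. In a family with $d$
parameters, moment estimates such as Proposition~\ref{pr-moment} leave room for
$p^{d/2}$ members without cancellation. For a general trace function the
segments have $d=4$ parameters, and the argument gains nothing. For a conic
function, Lemma~\ref{lm-wigner} lowers this to $d=3$, which is the source of the
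saving.
\end{remark}

\begin{thebibliography}{99}

\bibitem{chang} M.-C. Chang, \emph{On a question of Davenport and Lewis and new
character sum bounds in finite fields}, Duke Math. J. 145 (2008).

\bibitem{deligne} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math.
IH\'ES 52 (1980).

\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{The sliding-sum
method for short exponential sums}, arXiv:1307.0135.

\bibitem{FKMRRS} \'E. Fouvry, E. Kowalski, Ph. Michel, C.S. Raju, J. Rivat and
K. Soundararajan, \emph{On short sums of trace functions}, Ann. Inst. Fourier 67
(2017); arXiv:1508.00512.

\bibitem{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin,
\emph{Bilinear forms with trace functions}, arXiv:2511.09459.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Incomplete Kloosterman sums
and a divisor problem}, Ann. of Math. 121 (1985).

\bibitem{fu} L. Fu, \emph{Calculation of $\ell$-adic local Fourier
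transformations}, Manuscripta Math. 133 (2010).

\bibitem{GH} S. Gurevich and R. Hadani, \emph{The geometric Weil
representation}, Selecta Math. 13 (2007); arXiv:math/0610818.

\bibitem{katz} N.M. Katz, \emph{On the monodromy groups attached to certain
families of exponential sums}, Duke Math. J. 54 (1987).

\bibitem{ESDE} N.M. Katz, \emph{Exponential sums and differential equations},
Annals of Math. Studies 124, Princeton, 1990.

\bibitem{kelmer} D. Kelmer, \emph{Arithmetic quantum unique ergodicity for
symplectic linear maps of the multidimensional torus}, Ann. of Math. 171 (2010).

\bibitem{KR} P. Kurlberg and Z. Rudnick, \emph{On the distribution of matrix
elements for the quantum cat map}, Ann. of Math. 161 (2005).

\bibitem{RRS} O. Roche-Newton, M. Rudnev and I.D. Shkredov, \emph{New
sum-product type estimates over finite fields}, Adv. Math. 293 (2016).

\bibitem{rudnev} M. Rudnev, \emph{On the number of incidences between points and
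planes in three dimensions}, Combinatorica 38 (2018); arXiv:1407.0426.

\bibitem{QST} W. Sawin, A. Forey, J. Fres\'an and E. Kowalski,
\emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023).

\bibitem{shao} X. Shao, \emph{On character sums and exponential sums over
generalized arithmetic progressions}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem{xu} J. Xu, \emph{Stratification for multiplicative character sums},
Int. Math. Res. Not. (2020).

\end{thebibliography}

\end{document}
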